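\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem*{mainthm}{Theorem \ref{thm:SmallDensity}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Independent sets and the small density property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Ben Yaacov and Melleray that ample generics imply the small density property for Polish topometric groups.
  In place of the usual tree of generic tuples and conjugating elements, we use the action by conjugation on one countable set of mutually generic elements.
\end{abstract}

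\maketitle

\tableofcontents

\section*{Introduction}

This note is a companion to \cite{BM:Grey}, where Ben Yaacov and Melleray formulate a metric version of the small index property and derive it from the existence of ample generics.
Our purpose is to give a simpler proof of their theorem.

Following \cite{BBM}, a \emph{Polish topometric group} $(G,\tau,\partial)$ consists of a Polish group $(G,\tau)$ and a bi-invariant metric $\partial$ which refines $\tau$ and is $\tau$-lower semi-continuous.
We write $g \cdot x = gxg^{-1}$, and extend this action diagonally to $G^n$, where it preserves the supremum metric, still denoted $\partial$.
The group has \emph{ample generics} if for every $n \geq 1$ there is $\bar c \in G^n$ such that the $\partial$-closure of $G \cdot \bar c$ is $\tau$-co-meagre in $G^n$.

A \emph{semi-norm} on $G$ (a \emph{grey subgroup}, in the language of \cite{BM:Grey}) is a function $H \colon G \to [0,\infty]$ satisfying
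\begin{gather*}
  H(1) = 0, \qquad H(g^{-1}) = H(g), \qquad H(gh) \leq H(g) + H(h).
\end{gather*}
We say that $H$ has \emph{small density} if the left-invariant pseudo-metric $d_H(g,h) = H(g^{-1}h)$ admits a dense set of cardinality $< 2^{\aleph_0}$.
It is \emph{$\partial$-Baire-measurable} if all the sets $H_{<\varepsilon} = \{g : H(g) < \varepsilon\}$ have the Baire property in $(G,\partial)$.

\begin{mainthm}[{\cite[Theorem~3.6]{BM:Grey}}]
  On a Polish topometric group $(G,\tau,\partial)$ with ample generics, every $\partial$-Baire-measurable semi-norm of small density is $\tau$-continuous.
\end{mainthm}

The proofs known to us, even for discrete $\partial$, use a construction due to Hodges, Hodkinson, Lascar and Shelah \cite{HHLS}.
It was extended to Polish groups by Kechris and Rosendal \cite[Lemmas~6.6 and~6.7]{KR} (see \cite{Elliott,Rosendal} for expositions), and to topometric groups by Ben Yaacov, Berenstein and Melleray \cite[Lemmas~3.4--3.6]{BBM}.
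Using the Kuratowski--Ulam Theorem, one shows that a generic tuple has two almost conjugate generic extensions, one by a point of a given non meagre set and the other by a point of a given nowhere meagre set.
One then builds a binary tree of generic tuples together with a tree of conjugating elements, making sure that along each branch the latter converge and the errors have a small sum.
The proof in \cite{BM:Grey} quotes the outcome of this construction, combines it with Pettis' Theorem to show that certain $\partial$-Lipschitz approximations of $H$ are $\tau$-continuous, and finally passes from these to $H$.

We dispense with the extension lemma, the two trees and the approximations.
Instead, we combine three observations, each with a proof of a few lines.
\begin{enumerate}
\item Each set $H_{<\varepsilon}$ contains uncountably many mutually generic elements (Lemma~\ref{lem:Independent}).
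\item Any countable set $Y \subseteq G$ has a finite subset $F$ such that a conjugation which is close to $1$ and almost fixes $F$ cannot take a point of $Y$ near a point of $Y$ where $H$ is much larger (Proposition~\ref{prp:FiniteTuple}).
\item Nearby generic tuples are almost conjugate by an element close to $1$ (Lemma~\ref{lem:Generic}).
\end{enumerate}
If $H$ is discontinuous, then (1) provides a set $Y$ of mutually generic elements in which infinitely many points where $H$ is small are limits of points where $H$ is large.
One of these limits lies outside $F$, and there (2) and (3) contradict each other.
Thus all generic elements are chosen at once, before any conjugation takes place.
The only recursion, outside the classical facts we quote, is the textbook Cantor scheme of open sets used for (2), in which generic elements play no part.

Several ingredients are borrowed.
Observation (1) elaborates on the use of Mycielski's Theorem in \cite{KR,BM:Grey} to show that $H_{<\varepsilon}$ is non meagre, and the preliminary Lemma~\ref{lem:MetricContinuity} is obtained essentially as in \cite{BM:Grey}.
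Observation (3) is a weak form of Effros' Theorem, and our argument for it is the opening step of the proof of \cite[Theorem~5.2]{BM:Grey}.
The small open sets which appear in the proof of (2) are those of \cite[Definition~2.3]{BM:Effros}, where they serve, following Rosendal, to detect co-meagre orbit closures.
What we believe to be new is (2), and its application to a single set of mutually generic elements.
We prove everything we use, except for three classical theorems: Facts~\ref{fct:Mycielski} and~\ref{fct:Pettis} below, and the Baire property of analytic subsets of Polish spaces \cite[Theorem~21.6]{Kechris}.

\section{Semi-norms on completely metrisable groups}

The spaces and groups of this section need not be separable.

\begin{dfn}
  Let $X$ be a set and $C_n \subseteq X^n$ for $n \geq 1$.
  A subset of $X$ is \emph{$(C_n)$-independent} if, for every $n$, all $n$-tuples of distinct elements of that subset belong to $C_n$.
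\end{dfn}

\begin{fct}[Mycielski \cite{Mycielski}, Kuratowski \cite{Kuratowski}]
  \label{fct:Mycielski}
  Let $X$ be a non empty completely metrisable space without isolated points, and let $C_n \subseteq X^n$ be co-meagre for $n \geq 1$.
  Then $X$ has a $(C_n)$-independent subset of cardinality $2^{\aleph_0}$.
\end{fct}

\begin{fct}[{Pettis, see \cite[Theorem~9.9]{Kechris}}]
  \label{fct:Pettis}
  If a subset $A$ of a topological group is non meagre and has the Baire property, then $A^{-1}A$ is a neighbourhood of $1$.
\end{fct}

\begin{lem}
  \label{lem:Independent}
  Let $G$ be a non discrete completely metrisable group, $H$ a semi-norm of small density on $G$, and $\varepsilon > 0$.
  Let $C_n \subseteq G^n$ be co-meagre for $n \geq 1$.
  Then $H_{<\varepsilon}$ contains an uncountable $(C_n)$-independent set.
\end{lem}
\begin{proof}
  Let $C'_1 = G$ and
  \begin{gather*}
    C'_{n+1} = \bigl\{ (z,zx_1,\ldots,zx_n) : z \in G,\ \bar x \in C_n \bigr\}.
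  \end{gather*}
  This is the image of $G \times C_n$ under a homeomorphism of $G^{n+1}$, so it is co-meagre.
  By Fact~\ref{fct:Mycielski} there is a $(C'_n)$-independent set $K$ of cardinality $2^{\aleph_0}$.
  Fewer than $2^{\aleph_0}$ open $d_H$-balls of radius $\varepsilon/2$ cover $G$, so one of them meets $K$ in an uncountable set $L$.
  For any $z \in L$, the set $z^{-1}\bigl( L \setminus \{z\} \bigr)$ is as required.
\end{proof}

The non separable complete metrics we need all arise as follows.

\begin{lem}
  \label{lem:Complete}
  If $\rho$ is a lower semi-continuous pseudo-metric on a complete metric space $(X,d)$, then $d + \rho$ is complete.
\end{lem}
\begin{proof}
  A $(d+\rho)$-Cauchy sequence $(x_n)$ has a $d$-limit $x$, and $\rho(x_n,x) \leq \liminf_m \rho(x_n,x_m)$, which tends to $0$ as $n \to \infty$.
\end{proof}

\section{Conjugation on a countable set}

From now on $(G,\tau,\partial)$ is a Polish topometric group and $d$ is a complete metric inducing $\tau$.
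Unqualified topological terms refer to $\tau$.
Replacing $\partial$ with $\min(\partial,1)$ affects none of our hypotheses, so we assume that $\partial \leq 1$.
In this section $H$ is a $\partial$-Baire-measurable semi-norm of small density on $G$, and we do not assume ample generics.

\begin{lem}
  \label{lem:MetricContinuity}
  For every $\varepsilon > 0$ there is $\delta > 0$ such that $\partial(x,y) < \delta$ implies $d_H(x,y) < \varepsilon$.
\end{lem}
\begin{proof}
  By left invariance, we need only show that $H_{<\varepsilon}$ is a $\partial$-neighbourhood of $1$.
  Since $\partial$ is bi-invariant, $(G,\partial)$ is a topological group, and we may assume it is not discrete.
  Its topology is induced by $d + \partial$, which is complete by Lemma~\ref{lem:Complete}.
  By Lemma~\ref{lem:Independent}, the set $A = H_{<\varepsilon/2}$ meets every $\partial$-co-meagre set, so it is not $\partial$-meagre.
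  As $A^{-1}A \subseteq H_{<\varepsilon}$, Fact~\ref{fct:Pettis} concludes the proof.
\end{proof}

\begin{prp}
  \label{prp:FiniteTuple}
  Let $Y \subseteq G$ be countably infinite and let $\varepsilon > 0$.
  Then there are a finite tuple $\bar z$ of distinct elements of $Y$, a neighbourhood $V$ of $1$ and $r > 0$ such that, for all $x,y \in Y$ and $g \in V$,
  \begin{gather*}
    \partial\bigl( g \cdot (\bar z,x), (\bar z,y) \bigr) < r
    \quad \Longrightarrow \quad
    H(y) \leq H(x) + 3\varepsilon.
  \end{gather*}
\end{prp}
\begin{proof}
  Enumerate $Y$ without repetitions as $(z_i)_{i \geq 1}$, and let
  \begin{gather*}
    \rho(s,t) = \sum_{i \geq 1} 2^{-i} \partial(s \cdot z_i, t \cdot z_i).
  \end{gather*}
  This is a left-invariant, lower semi-continuous pseudo-metric on $G$.
  Hence $d + \rho$ is complete, and left translations are homeomorphisms for the topology $\sigma$ which it induces.

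  Call a non empty $\sigma$-open set \emph{small} if any two of its non empty $\sigma$-open subsets are at $d_H$-distance $< \varepsilon$.
  Such a set exists.
  Otherwise, every ball of $(G,d+\rho)$ would contain two closed balls, of positive radii as small as we like, at $d_H$-distance $\geq \varepsilon$ from one another.
  Iterating, and using completeness, we would get $2^{\aleph_0}$ points at mutual $d_H$-distances $\geq \varepsilon$, whereas $H$ has small density.
  Left translates of small sets are small, so there is a small set $O$ containing $1$.

  Take $\delta$ as in Lemma~\ref{lem:MetricContinuity}, and $0 < r \leq \delta$ such that $O$ contains the open $(d+\rho)$-ball of radius $3r$ around $1$.
  Let $V = \{g : d(1,g) < r\}$ and $\bar z = (z_1,\ldots,z_n)$, where $2^{-n} < r$.

  Suppose that $x,y \in Y$, $g \in V$ and $\partial\bigl( g \cdot (\bar z,x), (\bar z,y) \bigr) < r$.
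  Then $\rho(1,g) < 2r$, so $g \in O$.
  Since $x,y \in Y$, the set
  \begin{gather*}
    \bigl\{ (s,t) \in O^2 : \partial(t \cdot x, s \cdot y) < \delta \bigr\}
  \end{gather*}
  is open in $(G,\sigma)^2$, and it contains $(1,g)$.
  As $O$ is small, it also contains a pair $(s,t)$ with $d_H(s,t) < \varepsilon$.
  Then $k = s^{-1}t$ satisfies $H(k) < \varepsilon$ and $\partial(k \cdot x, y) < \delta$, whence
  \begin{gather*}
    H(y) \leq H(kxk^{-1}) + \varepsilon \leq H(x) + 3\varepsilon.
    \qedhere
  \end{gather*}
\end{proof}

\section{The small density property}

Ample generics enter the proof only through the next lemma.

\begin{lem}
  \label{lem:Generic}
  Assume that $G$ has ample generics, and let $n \geq 1$.
  Then there is a co-meagre set $\Omega_n \subseteq G^n$ with the following property.
  Given $\bar x \in \Omega_n$, a neighbourhood $V$ of $1$ and $r > 0$, every $\bar y \in \Omega_n$ in a sufficiently small neighbourhood of $\bar x$ satisfies $\partial(g \cdot \bar x, \bar y) < r$ for some $g \in V$.
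\end{lem}
\begin{proof}
  Choose $\bar c \in G^n$ such that $\overline{G \cdot \bar c}^\partial$ is co-meagre.
  For $W$ in a fixed countable base of $G$ and rational $q > 0$, let
  \begin{gather*}
    E_{W,q} = \bigl\{ \bar y \in G^n : \exists h \in W \ \ \partial(h \cdot \bar c, \bar y) < q \bigr\}.
  \end{gather*}
  Since $\partial$ is Borel, each of these sets is analytic, and so differs from an open set by a meagre one.
  Remove these countably many meagre sets from $\overline{G \cdot \bar c}^\partial$, and call the result $\Omega_n$.
  Then $\Omega_n$ is co-meagre and each $E_{W,q} \cap \Omega_n$ is open in $\Omega_n$.

  Given $\bar x$, $V$ and $r$, choose a rational $0 < q < r/2$, an element $h$ with $\partial(h \cdot \bar c, \bar x) < q$, and a basic open set $W$ with $h \in W \subseteq Vh$.
  Then $E_{W,q} \cap \Omega_n$ is a neighbourhood of $\bar x$ in $\Omega_n$.
  For each $\bar y$ in it there is $g \in V$ with $\partial(gh \cdot \bar c, \bar y) < q$, and
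  \begin{gather*}
    \partial(g \cdot \bar x, \bar y) \leq \partial(\bar x, h \cdot \bar c) + \partial(gh \cdot \bar c, \bar y) < r.
    \qedhere
  \end{gather*}
\end{proof}

\begin{thm}
  \label{thm:SmallDensity}
  On a Polish topometric group $(G,\tau,\partial)$ with ample generics, every $\partial$-Baire-measurable semi-norm of small density is $\tau$-continuous.
\end{thm}
\begin{proof}
  Let $H$ be such a semi-norm.
  By the triangle inequality, it is enough to prove continuity at $1$.
  If this fails, then $G$ is not discrete, and there are $\varepsilon > 0$ and $u_m \to 1$ such that $H(u_m) > 5\varepsilon$ for all $m$.
  Let $S = \{1\} \cup \{u_m : m \in \mathbb N\}$, take $\Omega_n$ as in Lemma~\ref{lem:Generic}, and let
  \begin{gather*}
    C_n = \bigl\{ \bar w \in G^n : (w_1v_1,\ldots,w_nv_n) \in \Omega_n \text{ for all } \bar v \in S^n \bigr\}.
  \end{gather*}
  Being a countable intersection of translates of $\Omega_n$, this set is co-meagre.
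  By Lemma~\ref{lem:Independent} there is an uncountable $(C_n)$-independent set $D \subseteq H_{<\varepsilon}$.

  Choose a sequence $(w_m)$ of distinct points of $D$ which is dense in $D$, and a countably infinite set $X \subseteq D$ containing no $w_m$.
  Let
  \begin{gather*}
    y_m = w_m u_m, \qquad Y = X \cup \{y_m : m \in \mathbb N\}.
  \end{gather*}
  Distinct points of $Y$ are obtained from distinct points of $D$ by right multiplication by members of $S$, so $Y$ is $(\Omega_n)$-independent.
  Also, $H(y_m) \geq H(u_m) - H(w_m) > 4\varepsilon$ for all $m$.

  Apply Proposition~\ref{prp:FiniteTuple} to $Y$ and $\varepsilon$, obtaining $\bar z \in Y^n$, $V$ and $r$, and pick $x \in X$ which does not occur in $\bar z$.
  Some subsequence of $(w_m)$ converges to $x$, and since $u_m \to 1$, so does the corresponding subsequence of $(y_m)$.
  Far enough along this subsequence, $y_m$ does not occur in $\bar z$ either, so $(\bar z,y_m)$ belongs to $\Omega_{n+1}$, as does the limit $(\bar z,x)$.
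  By Lemma~\ref{lem:Generic} there are $m$ and $g \in V$ such that $\partial\bigl( g \cdot (\bar z,x), (\bar z,y_m) \bigr) < r$.
  But then
  \begin{gather*}
    4\varepsilon < H(y_m) \leq H(x) + 3\varepsilon < 4\varepsilon,
  \end{gather*}
  which is absurd.
\end{proof}

\begin{rmk}
  Two special cases are shorter still.
  When $\partial$ is the discrete metric, which is the setting of \cite{KR}, Lemma~\ref{lem:MetricContinuity} is trivial and Pettis' Theorem is not used at all.
  When $d_H$ is separable, which suffices for automatic continuity into separable groups, the Cantor scheme in Proposition~\ref{prp:FiniteTuple} can be replaced with the Baire Category Theorem.
  Indeed, some open $d_H$-ball of radius $\varepsilon/2$ is then $\sigma$-dense in a non empty $\sigma$-open set, and this open set is small.
\end{rmk}

\end{document}
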